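\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assum}{Property}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ep}{\epsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\sA}{\mathsf A}
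\newcommand{\sD}{\mathsf D}
\newcommand{\sM}{\mathsf M}
\newcommand{\vlr}{v_{\rm LR}}
\newcommand{\vc}{v_{\rm c}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Rea}{Re}

\title{\bf Existence of the Euler scaling limit and closure of the linearised Euler equations in quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hydrodynamics predicts that the equilibrium correlations of an isolated many-body system are carried, at large scales, by waves of conserved charge obeying a closed linear equation. For quantum spin chains, Doyon proved a projection formula and an Euler equation for local conserved densities, with a Banach limit in place of the scaling limit. He left open whether the limit exists, and whether the equations close and determine it. We answer both questions for every finite-range chain at every positive temperature. The time-averaged Euler scaling limit exists and equals $\re^{\ri\kappa\sA}\PP$. Here $\PP$ projects onto the Hilbert space of all extensive conserved charges, and $\sA$ is a self-adjoint operator on that space whose norm is at most the Lieb-Robinson velocity. Nothing is assumed about the number of charges or their locality, and for conserved densities no time average is needed. In higher dimensions we prove that the limit exists in every rapidly clustering invariant state, and that the equations close under an approximate Markov property, which holds at high temperature. The proofs rest on Drude weights taken along tilted space-like planes: these determine the scaling limit by analytic continuation, and the equations close when their inverse is affine in the tilt.
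\end{abstract}

\tableofcontents

\section{Introduction}

Hydrodynamics makes three claims about an isolated many-body system near equilibrium. Correlations have a limit when distances and times are scaled by the same large factor. This limit depends on the observables only through their overlaps with the conserved charges. Finally, the charges obey a closed system of linear first-order equations, whose solutions are, for instance, the sound waves of a gas or the quasi-particle waves of an integrable chain \cite{Spohn,DS}.

For deterministic dynamics, hydrodynamic equations have been derived mostly in solvable models, such as the hard rod gas \cite{BDS,Spohn82} and recently the Toda lattice \cite{AN}. For a general classical fluid, the linearised Euler equations follow from von Neumann's ergodic theorem if one assumes that mass, momentum and energy are the only charges \cite[Part I, Chap 7]{Spohn}. Doyon \cite{Doyon} dispensed with any such list. He took as charges all time-invariant vectors in a Hilbert space of extensive observables, and proved the second of the three claims for all finite-range quantum spin chains in thermal equilibrium. This paper proves the first and the third in the same generality.

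\subsection{The Euler scaling limit and the closure problem}

Let $\omega$ be a thermal state of a chain, and for local observables $a,b$ let
\[
 S_{a,b}(k,t)=\sum_x \re^{\ri kx}\big[\omega(a^\dag(x,t)\,b)-\omega(a^\dag)\omega(b)\big].
\]
The susceptibility $\bra a,b\ket_0=S_{a,b}(0,0)$ defines a Hilbert space $\cH_0$. Let $\PP$ be the projection onto its time-invariant subspace $\cQ_0$. The prediction of linearised hydrodynamics \cite{Spohn,DS} is that, possibly after averaging in time,
\begin{equation}\label{prediction}
 S_{a,b}(\kappa/t,t)\longrightarrow \bra a,\re^{\ri\kappa\sA}\PP b\ket_0\qquad(t\to\infty),
\end{equation}
where the operator $\sA$ on $\cQ_0$ is the flux Jacobian.

It is shown in \cite[Thms 3.2, 3.3]{Doyon} that suitable Banach limits of the left-hand side depend only on $\PP a$ and $\PP b$, and that for local conserved densities their derivative in $\kappa$ is a current-density correlation. Two problems are raised there. One is the existence of the limit, in any Ces\`aro sense. The other is closure. The equations of \cite{Doyon} form a closed system only under the hypothesis that local charges are dense in $\cQ_0$, and even then uniqueness of the solution is left open when $\cQ_0$ is infinite-dimensional. Ampelogiannis and Doyon \cite{AD} extended the projection theorem to all dimensions, frequencies and wavenumbers; see also the thesis \cite{Thesis}. To our knowledge neither problem has been settled, there or elsewhere.

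We prove two statements. First, the Euler scaling limit exists in every dimension and every rapidly clustering invariant state (Theorem \ref{thmlimit}). Second, the limit has the form \eqref{prediction}, with $\sA$ bounded and self-adjoint on the whole of $\cQ_0$ (Theorem \ref{thmeuler}). The second statement holds for chains at all positive temperatures, and in higher dimensions at high temperature. For thermal states in higher dimensions at lower temperatures we obtain it only conditionally.

The main tool is the Drude weight along a space-like plane $t=s\cdot x$. It exists by von Neumann's theorem, and it equals the Laplace transform of the Euler-scale correlation at an imaginary wavenumber. The light cone makes that transform analytic, so convergence spreads to real wavenumbers. The mechanism is the one behind the existence of directional derivatives in Julia--Carath\'eodory theorems for polydisks \cite{Abate,AMY}. Fluctuations along space-time rays also appear in the ballistic fluctuation theory of \cite{DM}.

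For closure we show that the inverse of the tilted Drude weight is affine in $s$. This step was suggested by the linearity of Milnor's directional entropy \cite{Milnor} on expansive components, proved by Boyle and Lind \cite{BL}. It requires approximate currents for charges that need not be local, and we construct them with the recovery maps of quantum information theory.

Section \ref{secreview} collects the known results that we use, and Section \ref{secmain} states the theorems. Sections \ref{secframe}--\ref{secclosure} work in a Hilbert space framework modelled on that of \cite{Doyon}, and treat in turn tilted Drude weights, the scaling limit and closure. Section \ref{secspin} verifies the hypotheses for spin systems. Section \ref{secdisc} discusses the results and what remains open.

\section{Review of quantum spin systems}\label{secreview}

\subsection{Algebraic formulation}

We follow \cite[Chap 6]{BR}. Each site of $\Z^d$ carries the same finite-dimensional Hilbert space. Distances are Euclidean, and $e_1,\dots,e_d$ is the standard basis. For finite $X\subset\Z^d$, let $\fV_X$ be the algebra of operators supported in $X$. Let $\fV$ be the union of these algebras and $\fU$ its completion in the operator norm $\|\cdot\|_\fU$. The normalised partial trace $\EE_X:\fU\to\fV_X$ is a contraction.

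Space translations are denoted $\iota_x$. The time evolution $\tau_t$ is generated by a translation-invariant interaction of finite range, and $a(x,t)=\iota_x\tau_ta$. A state $\omega$ is \emph{invariant} if it is preserved by both $\iota$ and $\tau$. We write
\begin{equation}\label{inner}
 \bra a,b\ket=\omega(a^\dag b)-\omega(a^\dag)\omega(b),\qquad \|a\|=\bra a,a\ket^{1/2}\le\|a\|_\fU .
\end{equation}

\subsection{Lieb-Robinson bound, clustering and thermal states}

\begin{theorem}[\cite{LR,NSY}]\label{thmlr}
There exist $\vlr,\mu,c>0$ such that, for all finite $X\subset Y$, $a\in\fV_X$ and $t\in\R$,
\[
 \|\tau_ta-\EE_Y\tau_ta\|_\fU\le c\,|X|\,\|a\|_\fU\,\re^{-\mu(\dist(X,\Z^d\setminus Y)-\vlr|t|)}.
\]
\end{theorem}

\begin{defi}\label{defrapid}
A state is rapidly clustering if there is $r\ge1$, and for each $p>0$ a constant $c_p$, such that
\[
 |\bra a,b\ket|\le c_p\,|X|^r|Y|^r\,\|a\|_\fU\|b\|_\fU\,(1+\dist(X,Y))^{-p}\qquad(a\in\fV_X,\ b\in\fV_Y).
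\]
\end{defi}

In terms of the von Neumann entropies $\mathsf S$ of the marginals of a state, the conditional mutual information of disjoint finite sets is
\[
 I(X:Z|Y)=\mathsf S(X\cup Y)+\mathsf S(Y\cup Z)-\mathsf S(Y)-\mathsf S(X\cup Y\cup Z).
\]

\begin{theorem}\label{thmthermal}
Let $H_X$ be the local Hamiltonians of a translation-invariant interaction of finite range.
\begin{itemize}
\item[I.] {\rm(\cite{Araki,GN}; see also \cite{BR} and \cite[Sec 3]{BCP}.)} Let $d=1$ and $0\le\beta<\infty$. The finite-volume Gibbs states converge to the unique KMS state, which is rapidly clustering. There is $\gamma$ such that, for any two adjacent finite intervals $X,Y$, the operator
$E=\re^{-\beta H_{X\cup Y}/2}\re^{\beta(H_X+H_Y)/2}$
and its inverse have norm at most $\gamma$.
\item[II.] {\rm(\cite[Sec 6.2]{BR} and \cite[Thms 1, 2]{KYL}.)} In any dimension there is $\beta_*>0$ such that, for $0\le\beta<\beta_*$, the finite-volume Gibbs states converge to the unique KMS state. In this state, for some $c,\mu'>0$,
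\[
 I(X:Z|Y)\le c\,|X|\,\re^{-\mu'\dist(X,Z)}
\]
for all disjoint finite $X,Y,Z$, where $Y$ may be empty.
\end{itemize}
\end{theorem}

The bound of Kim, Yang and Lee \cite{KYL} is stated in finite volume with constants independent of the volume, so it passes to the limit. For $Y=\emptyset$ it gives rapid clustering by Pinsker's inequality. Point II is used only for $d\ge2$, as is the next result.

\begin{theorem}[\cite{FR}]\label{thmfr}
For every density matrix $\rho_{XYZ}$ there is a quantum channel $\mathcal N$ from $Y$ to $YZ$ such that
$\|\rho_{XYZ}-({\rm id}_X\otimes\mathcal N)(\rho_{XY})\|_1\le2\,I(X:Z|Y)^{1/2}$.
\end{theorem}

\section{Main results in quantum spin systems}\label{secmain}

In this section $\omega$ is an invariant, rapidly clustering state. The proofs are completed in Subsection \ref{ssecproofs}.

\subsection{Extensive observables and conserved charges}\label{ssecspaces}

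A \emph{time smearing} of $a$ is an element $\int\tau_ta\;m(\dd t)$, where $m$ is a complex measure of compact support. Let $\cV$ be the span of the time smearings of elements of $\fV$. For $a,b\in\cV$ and $k\in\R^d$, set
\begin{equation}\label{defS}
 C_{a,b}(x,t)=\bra a(x,t),b\ket,\qquad S_{a,b}(k,t)=\sum_{x\in\Z^d}\re^{\ri k\cdot x}C_{a,b}(x,t),\qquad \bra a,b\ket_k=S_{a,b}(k,0).
\end{equation}
The form $\bra\cdot,\cdot\ket_0$ is positive semi-definite. Dividing by its null space and completing gives the Hilbert space $\cH_0$ of extensive observables. We use the same letter for an element of $\cV$ and its class. The strictly local operators are dense in $\cH_0$ (Lemma \ref{lemcone}), so this is the space of \cite[Sec 3.1]{Doyon}.

Time evolution acts unitarily on $\cH_0$. For $\nu\in\R$, let $\PP_\nu$ be the orthogonal projection onto
\[
 \cQ_\nu=\{q\in\cH_0:\tau_tq=\re^{\ri\nu t}q\ \ \forall t\in\R\},
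\]
and write $\PP=\PP_0$. The elements of $\cQ_0$ are the conserved charges. An element of $\cV$ whose class lies in $\cQ_0$ is a \emph{conserved density}. We say that $q\in\cV$ \emph{has currents} $j_1,\dots,j_d\in\cV$ if, with respect to the seminorm $\|\cdot\|$,
\begin{equation}\label{continuity}
 \partial_tq(x,t)+\sum_{i=1}^d\big(j_i(x,t)-j_i(x-e_i,t)\big)=0 .
\end{equation}

\subsection{The Euler scaling limit}

\begin{theorem}[Existence of the Euler scaling limit]\label{thmlimit}
There is an entire function $\Lambda$ on $\C^d$, with values in the bounded operators on $\cH_0$, such that
\[
 \Lambda(\kappa)=\PP\Lambda(\kappa)\PP,\qquad\Lambda(0)=\PP,\qquad\|\Lambda(\kappa)\|\le\re^{\vlr|\Img\kappa|},
\]
and such that the following hold for all $a,b\in\cV$ and $\kappa\in\R^d$.
\begin{itemize}
\item[I.] The Ces\`aro limit exists:
\[
 \lim_{T\to\infty}\frac1T\int_0^T S_{a,b}(\kappa/t,t)\,\dd t=\bra a,\Lambda(\kappa)b\ket_0 .
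\]
\item[II.] Whenever $t\to\infty$, $tk\to\kappa$, $\ell\to\infty$ and $\ell/t\to0$,
\[
 \frac1\ell\int_0^\ell S_{a,b}(k,t+u)\,\dd u\longrightarrow\bra a,\Lambda(\kappa)b\ket_0 .
\]
If $a$ or $b$ is a conserved density, then $S_{a,b}(k,t)$ itself has this limit.
\item[III.] Points I and II also hold for the group $\re^{-\ri\nu t}\tau_t$, with a function $\Lambda_\nu=\PP_\nu\Lambda_\nu\PP_\nu$ in place of $\Lambda$, and
\[
 \lim_{T\to\infty}\frac1T\int_0^T\Big|S_{a,b}(\kappa/t,t)-\sum_\nu\re^{-\ri\nu t}\bra a,\Lambda_\nu(\kappa)b\ket_0\Big|^2\dd t=0 .
\]
\end{itemize}
\end{theorem}

By Point I, all the Banach limits used in \cite{Doyon} agree. Point II says that an arbitrarily slowly growing averaging window suffices. Some average is needed in general: for the Hamiltonian $\sum_x\sigma^z_x$ in the trace state, $S_{\sigma^+,\sigma^+}(k,t)=\frac12\re^{-2\ri t}$. By Point III, oscillations of this kind, which are those studied in \cite{AD}, are the only obstruction to convergence outside a set of times of density zero.

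\subsection{Flux Jacobian and linearised Euler equations}

Closure requires more than clustering (Subsection \ref{ssecexample}). We use the following property, which says that what lies beyond a slab can be regenerated from the slab at a bounded cost.

\begin{defi}\label{defscreen}
The state $\omega$ is screening if there are constants $K,r$, and for each $p>0$ a constant $c_p$, with the following property. Let $\Omega\subset\Z^d$ be a cube, $1\le i\le d$, and let $m$ and $R\ge1$ be integers. Cut $\Omega$ into
\[
 X_-=\Omega\cap\{x_i\le m\},\qquad X_0=\Omega\cap\{m<x_i\le m+R\},\qquad X_+=\Omega\cap\{x_i>m+R\}.
\]
Then there is a unital completely positive map $\cR':\fV_{X_0\cup X_+}\to\fV_{X_0}$ such that $\cR={\rm id}_{X_-}\otimes\cR'$ satisfies
\begin{equation}\label{screen}
 \omega(\cR g)\le K\omega(g)+c_p|\Omega|^rR^{-p}\|g\|_\fU\qquad(0\le g\in\fV_\Omega).
\end{equation}
\end{defi}

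\begin{theorem}[Closed linearised Euler equations]\label{thmeuler}
Let the invariant state $\omega$ be one of the following:
\begin{itemize}
\item[a.] the KMS state of a finite-range chain, at any $0\le\beta<\infty$;
\item[b.] the KMS state of a finite-range interaction in any dimension, at $0\le\beta<\beta_*$;
\item[c.] more generally, any rapidly clustering, screening state, such as a product state.
\end{itemize}
Then there are bounded self-adjoint operators $\sA=(\sA_1,\dots,\sA_d)$ on $\cQ_0$, with $\|\kappa\cdot\sA\|\le\vlr|\kappa|$ for $\kappa\in\R^d$, such that the following hold.
\begin{itemize}
\item[I.] $\Lambda(\kappa)=\re^{\ri\kappa\cdot\sA}\,\PP$ for all $\kappa$.
\item[II.] If $q\in\cV$ has currents $j_i$, then $\sA_iq=\PP j_i$.
\item[III.] For $a,b\in\cV$ and $s\in\R^d$ with $|s|<1/\vlr$,
\[
 \lim_{T\to\infty}\frac1T\int_0^T\dd t\sum_x\bra a(x,t+s\cdot x),b\ket=\bra a,(1-s\cdot\sA)^{-1}\PP b\ket_0 .
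\]
\end{itemize}
Likewise $\Lambda_\nu(\kappa)=\re^{\ri\kappa\cdot\sA^{(\nu)}}\PP_\nu$ for each $\nu$, with bounded self-adjoint operators $\sA^{(\nu)}_i$ on $\cQ_\nu$.
\end{theorem}

In cases a and b the interaction defining the state is translation invariant but need not be the one generating $\tau$. Thus chemical potentials are allowed, and so are generalised Gibbs ensembles with finitely many local charges. Point II identifies $\sA$ with the usual flux Jacobian wherever the latter is defined.

In the setting of \cite{Doyon} the result reads as follows.

\begin{corol}\label{corchain}
For a finite-range chain in its KMS state, write $S_{a,b}(\kappa)=\bra a,\Lambda(\kappa)b\ket_0$. For every $q\in\cQ_0$ and $b\in\cH_0$,
\[
 \frac{\dd}{\dd\kappa}S_{q,b}(\kappa)=\ri S_{\sA q,b}(\kappa),\qquad S_{q,b}(0)=\bra q,b\ket_0 .
\]
The function $\psi(\kappa)=\Lambda(\kappa)b$ is the only solution in $\cQ_0$ of $\psi'=\ri\sA\psi$, $\psi(0)=\PP b$. If $q$ is a conserved density, $b\in\cV$, and $f$ is the Fourier transform of a finite measure, then
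\[
 \lim_{t\to\infty}\sum_xf(x/t)\,\bra q(x,t),b\ket=\bra q,f(\sA)\PP b\ket_0 .
\]
\end{corol}

\section{Space-like clustering and tilted Drude weights}\label{secframe}

\subsection{Dynamical systems}

In this section and the next two, $\cH$ is a Hilbert space whose inner product is anti-linear on the left. It carries a unitary representation $\iota$ of $\Z^d$ and a strongly continuous unitary group $\tau$, which commute. We fix a subspace $\cV\subset\cH$ stable under $\iota$ and under time smearing, keep the notation of Subsection \ref{ssecspaces}, and put
\[
 \TT_L=\frac1L\int_0^L\tau_u\,\dd u .
\]
The standing assumption is that correlations are summable outside a cone.

\begin{assum}\label{propcone}
There is $\vc>0$ such that, for all $v>\vc$ and $a,b\in\cV$, the function
\[
 \phi(x)=\sup_{|t|\le|x|/v}|C_{a,b}(x,t)|
\]
is summable over $\Z^d$.
\end{assum}

We write $\eta(R)=\sum_{|x|>R}\phi(x)$. For $d=1$, space-like decay with any power greater than $1$ is enough. The space-like criterion for hydrodynamic projection in \cite{Doyon} asks for a power greater than $2$.

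Replacing $\tau_t$ by $\re^{-\ri\nu t}\tau_t$ changes neither $\cV$ nor Property \ref{propcone}. As observed in \cite{Doyon,AD}, results in this framework therefore hold at every frequency.

\subsection{Hilbert spaces on space-like planes}

For $s\in\R^d$ with $|s|<1/\vc$, define
\begin{equation}\label{tilted}
 (a,b)_s=\sum_xC_{a,b}(x,s\cdot x).
\end{equation}

\begin{lemma}\label{lemforms}
The forms $\bra\cdot,\cdot\ket_k$ and $(\cdot,\cdot)_s$ on $\cV$ are positive semi-definite and $\tau$-invariant. The functions $S_{a,b}(k,t)$ and $t\mapsto(\tau_ta,b)_s$ are continuous, and time smearing may be exchanged with the sums defining them.
\end{lemma}
\begin{proof}
Choose $v>\vc$ with $|s|<1/v$. For $t$ in a bounded set, $|t+s\cdot x|\le|x|/v$ for all but finitely many $x$. Hence the series converge absolutely, uniformly in $k$ and locally uniformly in $t$. This gives continuity and the exchange.

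Both forms can be written $\sum_x\bra W_xa,b\ket$, where $W$ is a unitary representation of $\Z^d$ commuting with $\tau$, namely $W_x=\re^{-\ri k\cdot x}\iota_x$ or $W_x=\iota_x\tau_{s\cdot x}$. So they are $\tau$-invariant. They are non-negative because $\sum_x\bra W_xa,a\ket$ is the limit of $|\Omega|^{-1}\|\sum_{x\in\Omega}W_xa\|^2$ along growing cubes.
\end{proof}

Denote the seminorms by $\|\cdot\|_k$ and $|\cdot|_s$. Since $S_{a,b}(k,t)=\bra\tau_ta,b\ket_k$,
\begin{equation}\label{CS}
 |S_{a,b}(k,t)|\le\|a\|_k\|b\|_k ,
\end{equation}
and the right-hand side is bounded and continuous in $k$.

Let $\cH^s$ be the Hilbert space obtained from $(\cdot,\cdot)_s$, so that $\cH^0=\cH_0$. By the lemma, $\tau$ is a strongly continuous unitary group on $\cH^s$. By von Neumann's theorem, $\TT_L$ converges strongly to the projection $\PP^s$ onto its invariant vectors. We call
\begin{equation}\label{defD}
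 D_s(a,b)=(\PP^sa,b)_s=\lim_{L\to\infty}(\TT_La,b)_s
\end{equation}
the \emph{tilted Drude weight}. It is a hermitian form on $\cV$, unchanged when either argument is translated in time.

\subsection{Regularity in the wavenumber}

We use two classical facts \cite[Chaps 6, 11]{Boas}. If $f$ is an entire function of exponential type at most $R$, with $|f|\le B$ on the real line, then
\begin{equation}\label{bernstein}
 |f(z)|\le B\re^{R|\Img z|}\quad(z\in\C),\qquad |f^{(n)}(z)|\le BR^n\quad(z\in\R).
\end{equation}
The second is Bernstein's inequality.

\begin{lemma}\label{lembern}
Fix $a,b\in\cV$ and $v>\vc$. Let $S^R(k,t)$ be the sum defining $S=S_{a,b}$, restricted to $|x|\le R$. There is $B$ such that, whenever $R\ge v|t|$,
\begin{align}
 |S^R(k,t)|&\le B\re^{R|\Img k|}&&(k\in\C^d),\label{b0}\\
 |S(k,t)+S(-k,t)-2S(0,t)|&\le BR^2|k|^2+4\eta(R)&&(k\in\R^d).\label{b2}
\end{align}
Moreover, as $\delta\to0$,
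\begin{equation}\label{modulus}
 \varpi_{a,b}(\delta):=\sup\big\{|S(k,t)-S(k',t)|:\ (1+|t|)|k-k'|\le\delta\big\}\longrightarrow0 .
\end{equation}
\end{lemma}
\begin{proof}
For real $k$ we have $|S-S^R|\le\eta(R)$, so $|S^R|\le B:=\sup_k\|a\|_k\|b\|_k+\eta(0)$. For real $k_0$ and a real unit vector $n$, the function $z\mapsto S^R(k_0+zn,t)$ has exponential type at most $R$. Now \eqref{bernstein} gives \eqref{b0} and \eqref{b2}, and also
\[
 |S(k,t)-S(k',t)|\le BR|k-k'|+2\eta(R).
\]
The choice $R=v|t|+\delta^{-1/2}$ yields $\varpi_{a,b}(\delta)\le B(v\delta+\delta^{1/2})+2\eta(\delta^{-1/2})$.
\end{proof}

\section{The Euler map}\label{seclimit}

We first obtain the limit weakly in macroscopic time, and then strengthen the convergence.

\subsection{Analytic continuation from the tilted Drude weights}

\begin{theorem}\label{thmweak}
There is an entire function $\Lambda$ on $\C^d$, with values in the bounded operators on $\cH_0$ and with $\|\Lambda(\kappa)\|\le\re^{\vc|\Img\kappa|}$, such that the following hold.
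\begin{itemize}
\item[I.] For $a,b\in\cV$, $\kappa\in\R^d$ and $g\in L^1(\R)$,
\[
 \lim_{\ep\searrow0}\int g(t)\,S_{a,b}(\ep\kappa,t/\ep)\,\dd t=\int g(t)\,\bra a,\Lambda(t\kappa)b\ket_0\,\dd t .
\]
\item[II.] Write $\Lambda(\kappa)=\sum_n\ri^n\sM_n(\kappa)/n!$, with $\sM_n$ a homogeneous polynomial of degree $n$. Then $\sM_0=\PP$. For real $\kappa$, the operator $\sM_n(\kappa)=\PP\sM_n(\kappa)\PP$ is self-adjoint, of norm at most $(\vc|\kappa|)^n$.
\item[III.] For $|s|<1/\vc$ we have $D_s(a,b)=\bra a,\sD(s)b\ket_0$, where $\sD(s)=\sum_n\sM_n(s)$.
\end{itemize}
\end{theorem}
\begin{proof}
Fix $a,b\in\cV$ and $v>\vc$. For $t>0$ and $\kappa\in\C^d$, set
\[
 F_\ep(\kappa,t)=S^{vt/\ep}(\ep\kappa,t/\ep),\qquad G_\ep(\kappa,z)=\int_0^\infty\re^{-zt}F_\ep(\kappa,t)\,\dd t .
\]
By \eqref{b0},
\begin{equation}\label{Fbound}
 |F_\ep(\kappa,t)|\le B\re^{vt|\Img\kappa|}.
\end{equation}
Hence the $G_\ep$ are holomorphic, and locally bounded uniformly in $\ep$, on the convex domain $\mathcal T=\{\Rea z>v|\Img\kappa|\}$.

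\emph{Step 1: imaginary wavenumbers.} Let $z>0$ and let $s\in\R^d$ with $|s|<1/v$. Then
\[
 G_\ep(-\ri zs,z)=\ep\sum_x\int_{|x|/v}^\infty\re^{-\ep z(u-s\cdot x)}C_{a,b}(x,u)\,\dd u .
\]
This converges absolutely, since $C_{a,b}$ is bounded and $u-s\cdot x\ge(1-v|s|)u$ in the range of integration. Move the lower limit from $|x|/v$ to $s\cdot x$. The added times satisfy $|u|\le|x|/v$, so the added terms are bounded in total by
\[
 \sum_x\phi(x)\min\{2\ep|x|/v,\,1/z\}.
\]
This tends to $0$ by dominated convergence. Substituting $u=t+s\cdot x$, we get
\begin{equation}\label{imag}
 G_\ep(-\ri zs,z)=\ep\int_0^\infty\re^{-\ep zt}(\tau_ta,b)_s\,\dd t+o(1)\longrightarrow z^{-1}D_s(a,b),
\end{equation}
by the spectral theorem for $\tau$ on $\cH^s$.

\emph{Step 2: all wavenumbers.} The points $(-\ri zs,z)$ of Step 1 fill an open subset of $\ri\R^d\times\R$, and a holomorphic function on $\mathcal T$ is determined by its values there. By Montel's theorem, $G_\ep$ therefore converges everywhere on $\mathcal T$.

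Decaying exponentials span a dense subspace of $L^1(0,\infty)$. With \eqref{Fbound}, it follows that for each $\kappa\in\C^d$ the functions $\re^{-vt|\Img\kappa|}F_\ep(\kappa,t)$ converge weak-$*$ in $L^\infty(0,\infty)$. In particular
\[
 \Phi(\kappa)=\lim_{\ep\searrow0}\int_0^1F_\ep(\kappa,t)\,\dd t
\]
exists, and it is entire, again by Montel's theorem. Put $E_{a,b}=\Phi+\kappa\cdot\nabla\Phi$. The scaling relation $F_\ep(\kappa,\lambda t)=F_{\ep/\lambda}(\lambda\kappa,t)$ gives
\[
 \int_0^\lambda F_\ep(\kappa,t)\,\dd t\longrightarrow\lambda\Phi(\lambda\kappa)=\int_0^\lambda E_{a,b}(t\kappa)\,\dd t\qquad(\lambda>0).
\]
This identifies the weak limit of $F_\ep(\kappa,t)$ as $E_{a,b}(t\kappa)$. From \eqref{Fbound} and \eqref{imag},
\begin{equation}\label{laplace}
 |E_{a,b}(\kappa)|\le B\re^{v|\Img\kappa|},\qquad\int_0^\infty\re^{-t}E_{a,b}(-\ri ts)\,\dd t=D_s(a,b)\quad(|s|<1/v).
\end{equation}

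\emph{Step 3: the operator.} For real $\kappa$, the function $F_\ep(\kappa,t)$ differs from $S_{a,b}(\ep\kappa,t/\ep)$ by at most $\eta(vt/\ep)$. So the latter has the same weak limit on $t>0$. Consequently $E_{a,b}$ does not depend on $v$, and by \eqref{CS} it is bounded by $\|a\|_0\|b\|_0$ on $\R^d$. Applying \eqref{bernstein} along lines and letting $v\searrow\vc$, we obtain
\[
 |E_{a,b}(\kappa)|\le\|a\|_0\|b\|_0\,\re^{\vc|\Img\kappa|}.
\]
Thus $E_{a,b}(\kappa)=\bra a,\Lambda(\kappa)b\ket_0$ for an entire operator function $\Lambda$ with the stated bound. Bernstein's inequality gives the bound on $\sM_n$. We may then integrate \eqref{laplace} term by term, which proves Point III.

The form $D_s$ is hermitian and unchanged by time translation of either argument. Comparing homogeneous terms in $s$ shows that $\sM_n(s)$ is self-adjoint and that $\tau_u\sM_n(s)=\sM_n(s)=\sM_n(s)\tau_u$. Averaging over $u$ gives $\sM_n=\PP\sM_n\PP$, and $\sM_0=\sD(0)=\PP$. This proves Point II.

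In particular $\Lambda(-\kappa)=\Lambda(\kappa)^\dag$ for real $\kappa$. Since $S_{a,b}(k,-t)=\overline{S_{b,a}(k,t)}$, the weak convergence extends to $t<0$, which proves Point I.
\end{proof}

\subsection{Time averages and ordinary limits}

\begin{lemma}\label{lempoint}
Let $a,b\in\cV$. As $t\to\infty$ and $tk\to\kappa\in\R^d$,
\[
 \limsup\big|S_{a,b}(k,t)-\bra a,\Lambda(\kappa)b\ket_0\big|\le2\min\big\{\|(1-\PP)a\|_0\|b\|_0,\ \|a\|_0\|(1-\PP)b\|_0\big\}.
\]
\end{lemma}
\begin{proof}
By \eqref{modulus} we may take $k=\kappa/t$. Let $\delta>0$, $t\ge1/\delta$ and $|u|\le\delta t$. Then $(1+|u|)|k|\le2\delta|\kappa|$, so comparison with $k=0$ gives
\[
 \|(\tau_u-1)a\|_k^2=2\Rea\big[S_{a,a}(k,0)-S_{a,a}(k,u)\big]\le4\|(1-\PP)a\|_0^2+4\varpi_{a,a}(2\delta|\kappa|).
\]
We also have $|S_{a,b}(k,t+u)-S_{a,b}(k,t)|\le\|(\tau_u-1)a\|_k\|b\|_k$. Average over $0\le u\le\delta t$. By Theorem \ref{thmweak}.I with $\ep=1/t$, the average of $S_{a,b}(k,t+u)$ tends to $\delta^{-1}\int_1^{1+\delta}\bra a,\Lambda(u\kappa)b\ket_0\,\dd u$. Letting $\delta\to0$ gives the first bound. For the second, let $\tau_{-u}-1$ act on $b$ instead.
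\end{proof}

\begin{theorem}\label{thmstrong}
Under Property \ref{propcone}, Points I--III of Theorem \ref{thmlimit} hold, with $\Lambda$ as in Theorem \ref{thmweak}.
\end{theorem}
\begin{proof}
We will apply Lemma \ref{lempoint} to $\TT_La$. Note that $\bra\TT_La,\Lambda(\kappa)b\ket_0=\bra a,\Lambda(\kappa)b\ket_0$, and that $\|(1-\PP)\TT_La\|_0\to0$ as $L\to\infty$.

\emph{Point I.} Let $f(t)=S_{a,b}(\kappa/t,t)$, a bounded function. For fixed $L$, \eqref{modulus} gives
\begin{equation}\label{freeze}
 f(t+u)=S_{a,b}(\kappa/t,t+u)+o(1)\qquad(t\to\infty),
\end{equation}
uniformly for $0\le u\le L$. So the moving average $L^{-1}\int_0^Lf(t+u)\,\dd u$ equals $S_{\TT_La,b}(\kappa/t,t)+o(1)$. Its Ces\`aro means have the same limit points as those of $f$. Apply the lemma and let $L\to\infty$.

\emph{Point II.} Replacing $a$ by $\TT_La$ changes the average over the window by $O(L/\ell)$. Since $(t+u)k\to\kappa$ uniformly for $0\le u\le\ell$, the lemma applies throughout the window. Let $L\to\infty$. The statement on conserved densities is a special case of the lemma.

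\emph{Point III.} The group $\re^{-\ri\nu t}\tau_t$ has correlation function $\re^{\ri\nu t}S_{a,b}(k,t)$ and invariant subspace $\cQ_\nu$. Let $\Lambda_\nu$ be its Euler map. The sum over $\nu$ is bounded in absolute value by $\sum_\nu\|\PP_\nu a\|_0\|\PP_\nu b\|_0\le\|\PP_{\rm pp}a\|_0\|b\|_0$, where $\PP_{\rm pp}=\sum_\nu\PP_\nu$.

Fix $b$ and $\kappa$, and let $\mathcal E(a)^2$ be the upper limit of the mean square in Point III. Then $\mathcal E$ is a seminorm with $\mathcal E(a)\le2\|a\|_0\|b\|_0$, so it extends continuously to $\cH_0$. Lemma \ref{lempoint} at frequency $\nu$ gives $\mathcal E(a)\le3\|(1-\PP_\nu)a\|_0\|b\|_0$. Hence $\mathcal E$ vanishes on every $\cQ_\nu$.

It remains to treat the kernel of $\PP_{\rm pp}$. For vectors $a_u,b'$ in a Hilbert space, bounding an operator norm by the Hilbert--Schmidt norm gives
\[
 \frac1L\int_0^L|\bra a_u,b'\ket|^2\dd u\le\|b'\|^2\Big(\frac1{L^2}\int_0^L\!\!\int_0^L|\bra a_u,a_{u'}\ket|^2\dd u\,\dd u'\Big)^{1/2}.
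\]
Use this for the form $\bra\cdot,\cdot\ket_{\kappa/t}$ with $a_u=\tau_ua$ and $b'=\tau_{-t}b$, and let $t\to\infty$. With \eqref{freeze} we find
\[
 \mathcal E(a)\le\|b\|_0\Big(\frac1{L^2}\int_0^L\!\!\int_0^L|\bra\tau_ua,\tau_{u'}a\ket_0|^2\dd u\,\dd u'\Big)^{1/4}+\|\PP_{\rm pp}a\|_0\|b\|_0 .
\]
This extends by continuity to $a\in\cH_0$. If $\PP_{\rm pp}a=0$, the right-hand side tends to $0$ as $L\to\infty$, by Wiener's theorem on measures without atoms. So $\mathcal E=0$.
\end{proof}

\section{Currents and closure of the Euler equations}\label{secclosure}

We now view $\sM_n(\kappa)$ and $\sD(s)$ as operators on $\cQ_0$, and define the \emph{flux Jacobian} by $\sA_i=\sM_1(e_i)$. By Theorem \ref{thmweak}, for real $\kappa$ the operator $\kappa\cdot\sA=\sM_1(\kappa)$ is self-adjoint, with norm at most $\vc|\kappa|$. We say that \emph{the Euler equations close} if $\Lambda(\kappa)=\re^{\ri\kappa\cdot\sA}\PP$.

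\subsection{A second-moment criterion}

\begin{lemma}\label{lemsecond}
If $\sM_2(e_i)=\sA_i^2$ for $i=1,\dots,d$, then the Euler equations close.
\end{lemma}
\begin{proof}
Fix $\kappa\in\R^d$. For $a\in\cV$ the function $t\mapsto S_{a,a}(\ep\kappa,t/\ep)$ is positive definite. By Theorem \ref{thmweak}.I and density, so is $t\mapsto\bra q,\Lambda(t\kappa)q\ket_0$ for each $q\in\cQ_0$. By Bochner's theorem and polarisation, $t\mapsto\Lambda(t\kappa)$ is the Fourier transform of a normalised positive-operator-valued measure on $\R$, acting on $\cQ_0$. Its moments are the $\sM_n(\kappa)$, so its support is bounded.

Naimark's dilation theorem \cite[Chap 4]{Paulsen} gives a Hilbert space containing $\cQ_0$, and a bounded self-adjoint operator $\tilde\sA$ on it, such that $\sM_n(\kappa)=\Pi\tilde\sA^n|_{\cQ_0}$. Here $\Pi$ is the projection onto $\cQ_0$. Therefore
\[
 \bra q,(\sM_2(\kappa)-\sM_1(\kappa)^2)q\ket_0=\|(1-\Pi)\tilde\sA q\|^2\ge0 .
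\]
For fixed $q$, the left-hand side is a quadratic form in $\kappa$. It is non-negative and vanishes on a basis, so it vanishes identically. Hence $\tilde\sA$ preserves $\cQ_0$, and $\sM_n(\kappa)=(\kappa\cdot\sA)^n$ for every $n$.
\end{proof}

\begin{theorem}\label{thmlocal}
If $q\in\cV$ has currents $j_i$, then $q$ is a conserved density and $\sA_iq=\PP j_i$. If such densities are dense in $\cQ_0$, then the Euler equations close.
\end{theorem}
\begin{proof}
For $b\in\cV$, equation \eqref{continuity} gives
\[
 S_{q,b}(k,t)-S_{q,b}(k,0)=\sum_i(\re^{\ri k_i}-1)\int_0^tS_{j_i,b}(k,u)\,\dd u .
\]
At $k=0$ this shows that $q$ is conserved. Put $k=\kappa/t$ and let $t\to\infty$, using Lemma \ref{lempoint} on the left and Theorem \ref{thmweak}.I on the right:
\[
 \bra q,(\Lambda(\kappa)-\PP)b\ket_0=\ri\int_0^1\bra\kappa\cdot j,\Lambda(u\kappa)b\ket_0\,\dd u .
\]
Comparing homogeneous terms gives $\sM_{n+1}(\kappa)q=\sM_n(\kappa)\PP(\kappa\cdot j)$. The case $n=0$ is the formula for $\sA_iq$. The case $n=1$ gives $\sM_2(e_i)q=\sA_i^2q$, so under the density hypothesis Lemma \ref{lemsecond} applies.
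\end{proof}

\subsection{Approximate currents}

We now remove the density hypothesis. If $b$ has currents, the divergence theorem suggests that $b-s\cdot j$ has the same total on the plane $t=s\cdot x$ as $b$ has on the plane $t=0$. The next property asks for a weak form of this identity on two opposite planes, with the \emph{same} approximate current $J_T$ standing in for $\sigma j_i$ on both.

\begin{assum}\label{propcurrent}
For each $i$, each small enough $\sigma>0$, and each $b$ in a subset of $\cV$ dense in $\cH_0$, there are $J_T\in\cV$, defined for large $T$, such that:
\begin{itemize}
\item[a.] $|J_T|_s$ is bounded in $T$, for $s=0$ and for $s=\pm\sigma e_i$;
\item[b.] for $s=\pm\sigma e_i$ and every $a\in\cV$, $\ \lim_{T\to\infty}(a,J_T)_s=\pm\big(D_s(a,b)-D_0(a,b)\big)$.
\end{itemize}
\end{assum}

\begin{theorem}\label{thmclose}
Under Properties \ref{propcone} and \ref{propcurrent}, the Euler equations close.
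\end{theorem}
\begin{proof}
Let $s=\pm\sigma e_i$ and $a\in\cV$. By Property \ref{propcurrent}a,
\[
 |D_s(a,J_T)-(\TT_La,J_T)_s|\le|(\PP^s-\TT_L)a|_s\,|J_T|_s
\]
tends to $0$ as $L\to\infty$, uniformly in $T$. The limit in Property \ref{propcurrent}b is the same for $\TT_La$ as for $a$, so it is also the limit of $D_s(a,J_T)$. By Theorem \ref{thmweak}.III, this reads
\[
 \bra a,\sD(s)\PP J_T\ket_0\longrightarrow\pm\bra a,(\sD(s)-1)\PP b\ket_0 .
\]
Let $J$ be a weak limit point of $J_T$ in $\cH_0$. Then $\sD(s)\PP J=\pm(\sD(s)-1)\PP b$ for both signs. For $\sigma<1/(2\vc)$ we have $\|\sD(s)-1\|<1$ on $\cQ_0$, so
\[
 \PP J=\big(1-\sD(\sigma e_i)^{-1}\big)\PP b=-\big(1-\sD(-\sigma e_i)^{-1}\big)\PP b .
\]
The vectors $\PP b$ are dense in $\cQ_0$. Hence, for all small $\sigma$,
\begin{equation}\label{affine}
 \sD(\sigma e_i)^{-1}+\sD(-\sigma e_i)^{-1}=2 .
\end{equation}
On the other hand,
\[
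 \sD(\sigma e_i)^{-1}=1-\sigma\sA_i+\sigma^2\big(\sA_i^2-\sM_2(e_i)\big)+O(\sigma^3).
\]
So $\sM_2(e_i)=\sA_i^2$, and Lemma \ref{lemsecond} applies.
\end{proof}

\subsection{A system whose Euler equations do not close}\label{ssecexample}

Property \ref{propcone} alone does not imply closure, even with exponential decay. Let $\cH$ be the sum of two copies of $L^2([-\pi,\pi]^d)$, with normalised measure. Let $\iota_x$ be multiplication by $\re^{\ri k\cdot x}$, and set
\[
 \tau_t=\re^{\ri t\varepsilon(k)}\oplus\re^{-\ri t\varepsilon(k)},\qquad\varepsilon(k)^2=\sum_i4\sin^2(k_i/2).
\]
Let $\cV$ be generated by $q=(1,1)/\sqrt2$ under translations and time smearing. This describes linear observables of the classical harmonic lattice, in the non-thermal stationary Gaussian state with independent displacements.

Expanding $\cos(t\varepsilon)$ in powers of $\varepsilon^2$ gives $|C_{q,q}(x,t)|\le\sum_{n\ge|x|}(4dt^2)^n/(2n)!$. So Property \ref{propcone} holds with $\vc=\re\sqrt d$. Since $S_{q,q}(k,t)=\cos(t\varepsilon(k))$, we have $\cH_0=\cQ_0=\C q$ and
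\[
 \Lambda(\kappa)=\cos|\kappa|\quad(\kappa\in\R^d),\qquad\text{whereas}\quad\sA=0 .
\]

\section{Proofs for quantum spin systems}\label{secspin}

Let $\omega$ be invariant and rapidly clustering, and let $\cH$ be the Hilbert space obtained from $\fU$ and the form \eqref{inner}. With the image of $\cV$, this is a system of the kind considered in Section \ref{secframe}. We verify Properties \ref{propcone} and \ref{propcurrent}.

\subsection{Clustering and screening}

The first lemma is standard; compare \cite[Sec 8]{Doyon}.

\begin{lemma}\label{lemcone}
For each $v>\vlr$ and $p>0$ there is $c$ such that, if $a\in\fV_X$, $b\in\fV_Y$ and $v|t|\le\dist(X,Y)$, then
\begin{equation}\label{cone}
 |\bra\tau_ta,b\ket|\le c\,|X|^r|Y|^r\|a\|_\fU\|b\|_\fU\,(1+\dist(X,Y))^{-p}.
\end{equation}
Property \ref{propcone} holds with $\vc=\vlr$, and $\fV$ is dense in $\cH_0$.
\end{lemma}
\begin{proof}
Fix $\vlr/v<\lambda<1$, and let $X'$ be the neighbourhood of $X$ of radius $\lambda\dist(X,Y)$. By Theorem \ref{thmlr}, replacing $\tau_ta$ by $\EE_{X'}\tau_ta$ makes an error exponentially small in $\dist(X,Y)$. Definition \ref{defrapid}, with exponent $p+dr$, then gives \eqref{cone}.

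For Property \ref{propcone} at velocity $v$, use \eqref{cone} at a velocity between $\vlr$ and $v$. At large $|x|$ the difference absorbs the size of the supports and the time smearing.

Finally, by Theorem \ref{thmlr}, each $a\in\cV$ is a sum $\sum_ng_n$, where $g_n$ is supported in the ball of radius $n$ and $\|g_n\|_\fU=O(\re^{-\mu n})$. By clustering, $\sum_x|\bra\iota_xg_n,g_{n'}\ket|$ is at most $\re^{-\mu(n+n')}$ times a polynomial in $n,n'$. So the partial sums converge to $a$ in $\cH_0$.
\end{proof}

\begin{lemma}\label{lemscreen}
Product states, and the KMS states of Theorem \ref{thmthermal}, are screening.
\end{lemma}
\begin{proof}
For product states and for chains, take $\cR'g=\omega(g)\mathbf 1$. Then $\omega\circ\cR$ is the product of the marginals of $\omega$ on $X_-$ and on $X_0\cup X_+$. For a product state this equals $\omega$.

For a chain, let $X,Y$ be long intervals meeting at the cut, and let $H'=H_X+H_Y$. With $E$ as in Theorem \ref{thmthermal}.I,
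\[
 \re^{-\beta H_{X\cup Y}}=\re^{-\beta H'/2}E^\dag E\,\re^{-\beta H'/2},\qquad\gamma^{-2}\le E^\dag E\le\gamma^2 .
\]
So the Gibbs states $\rho$ of $H_{X\cup Y}$ and $\rho'$ of $H'$ satisfy $\gamma^{-4}\rho'\le\rho\le\gamma^4\rho'$. As $\rho'$ is a product, the product of the two marginals of $\rho$ is at most $\gamma^8\rho'\le\gamma^{12}\rho$. In the infinite-volume limit this is \eqref{screen}, with $K=\gamma^{12}$ and no error term.

At high temperature, let $\cR'$ be the adjoint of the channel of Theorem \ref{thmfr} for the sets $X_-,X_0,X_+$. Then
\[
 \omega(\cR g)\le\omega(g)+2\,I(X_-:X_+|X_0)^{1/2}\|g\|_\fU ,
\]
and Theorem \ref{thmthermal}.II gives \eqref{screen} with $K=1$.
\end{proof}

\subsection{Construction of approximate currents}

The charge that crosses a plane can be measured as the gain on its right or as the loss on its left. For a long time average of a local observable, these two measurements nearly agree. Screening lets us replace both by an observable supported near the plane.

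\begin{theorem}\label{thmcurrents}
If $\omega$ is screening, then Property \ref{propcurrent} holds, for $\tau_t$ and for each group $\re^{-\ri\nu t}\tau_t$.
\end{theorem}
\begin{proof}
We write the proof for $\nu=0$. It uses $\tau$ only as a group of linear isometries obeying Theorem \ref{thmlr} and \eqref{cone}, so it applies unchanged at any frequency.

Take $i=1$ and write $x=(x_1,x_\perp)$; for $d=1$ there is no $x_\perp$. Fix $v>\max\{\vlr,1\}$, $0<\sigma\le1/(4v)$ and $b\in\fV$. Throughout, $T$ is large and $c$ denotes constants independent of $T$. A quantity is \emph{negligible} if it is $O(T^{-p})$ for every $p$, and $\simeq$ means equality up to a negligible quantity.

\medskip
\noindent{\bf I.} \emph{A nearly conserved density.} Put
\[
 b_T=\TT_T^2b,\qquad y=(\tau_\sigma-1)b_T=\frac\sigma T\,(\tau_T-1)\TT_T\TT_\sigma b,\qquad h(k)=T^2\|y\|_k^2 .
\]
Since $\TT_T\TT_\sigma b\to\PP b$ in $\cH_0$, we have $h(0)\to0$. Also, $h(k)$ is the integral of $S_{b,b}(k,t)$ against a measure on $[-3T,3T]$ that does not depend on $k$ and has total variation at most $4\sigma^2$. So $h\le c$, and by \eqref{b2},
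\[
 h(k)\le h(k)+h(-k)\le c\big(h(0)+\eta(3vT)+T^2|k|^2\big).
\]
Choose integers $N=N(T)$ with $N/T\to\infty$, so slowly that $N\le T^2$ and $h(0)+\eta(3vT)\le(T/N)^2$. Then
\begin{equation}\label{ybound}
 \|y\|_k^2\le c\min\{T^{-2},\,N^{-2}+|k|^2\}.
\end{equation}

\medskip
\noindent{\bf II.} \emph{Gain on the right and loss on the left.} Let $\theta(n)$ equal $1$ for $|n|\le N$, equal $0$ for $|n|\ge2N$, and be linear in between. Then $\sum_n\theta(n)=3N$. Set
\[
 w(x)=(3N)^{1-d}\prod_{i=1}^d\theta(x_i),\qquad J^+=\sum_{x_1\ge0}w(x)\,\iota_xy,\qquad J^-=-\sum_{x_1<0}w(x)\,\iota_xy .
\]
We claim that
\begin{equation}\label{Jpm}
 \|J^+-J^-\|^2\le cN^{-d},\qquad\|J^+\|^2\le cT^{-1}N^{1-d}.
\end{equation}
For finitely supported $g$, with $\hat g(k)=\sum_x\re^{\ri k\cdot x}g(x)$, we have
\[
 \Big\|\sum_xg(x)\,\iota_xy\Big\|^2=\int_{[-\pi,\pi]^d}|\hat g(k)|^2\,\|y\|_k^2\,\frac{\dd k}{(2\pi)^d}.
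\]
Parseval's identity for $\theta$ and for its discrete derivative gives $\int|\hat\theta|^2\le cN$ and $\int k^2|\hat\theta|^2\le c/N$. Taking $g=w$ and using \eqref{ybound}, we get the bound $cN^{2-2d}N^{d-2}$, which is the first claim.

For the second, the factor $\theta(x_1)$ is replaced by $\theta_+=\theta\,1_{n\ge0}$. We have $\int|\hat\theta_+|^2\le cN$. Since $\theta_+$ has total variation $2$, we also have $|\hat\theta_+(k_1)|\le\pi/|k_1|$. By \eqref{ybound},
\[
 \|y\|_k^2\le c\big(N^{-2}+|k_\perp|^2+\min\{T^{-2},k_1^2\}\big).
\]
The first two terms contribute at most $cN^{-d}$, as before. The third contributes at most
\[
 cN^{1-d}\int k_1^{-2}\min\{T^{-2},k_1^2\}\,\dd k_1\le cT^{-1}N^{1-d}.
\]
This proves \eqref{Jpm}.

\medskip
\noindent{\bf III.} \emph{Localisation in a slab.} Let $R=\lceil3vT\rceil$ and $\tilde y=\EE_{[-R,R]^d}\,y$. The element $y$ is a smearing of $b$ over times in $[0,2T+\sigma]$. So $\|y-\tilde y\|_\fU$ is negligible by Theorem \ref{thmlr}.

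Define $\tilde J^\pm$ as $J^\pm$, with $\tilde y$ in place of $y$. They differ negligibly from $J^\pm$, have operator norm $O(N)$, and are supported in $\Omega=[-3N,3N]^d$. Moreover $\tilde J^-$ is supported in $\{x_1\le R\}$ and $\tilde J^+$ in $\{x_1\ge-R\}$. Let $\cR$ be the map of Definition \ref{defscreen} for $\Omega$, with $m=R$ and width $R$, and define
\[
 J_T=\cR\tilde J^+ .
\]
Then $\|J_T\|_\fU=O(N)$. Because $\cR={\rm id}\otimes\cR'$, the operator $J_T$ is supported in the slab
\[
 Z=\Omega\cap\{-R\le x_1\le2R\},
\]
and $\cR\tilde J^-=\tilde J^-$.

Let $g$ be $\tilde J^+-\tilde J^-$ minus its expectation. Then $J_T-\tilde J^-$ differs from $\cR g$ by a constant. The Kadison--Schwarz inequality and \eqref{screen} give
\[
 \|J_T-\tilde J^-\|^2\le\omega\big((\cR g)^\dag\cR g\big)\le\omega\big(\cR(g^\dag g)\big)\le K\|\tilde J^+-\tilde J^-\|^2+\text{negligible},
\]
where we used $N\le T^2$. With \eqref{Jpm},
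\begin{equation}\label{JT}
 \|J_T-J^+\|^2\le cN^{-d},\qquad\|J_T\|^2\le cT^{-1}N^{1-d}.
\end{equation}

\medskip
\noindent{\bf IV.} \emph{Proof of Property \ref{propcurrent}a.} Let $s\in\{0,\pm\sigma e_1\}$. Put $L=8R$, so that $2L\le N$ for large $T$, and
\[
 \Gamma=\{z\in\Z^d:\ |z_1|\le L,\ |z_\perp|_\infty\le7N\},\qquad|\Gamma|\le cTN^{d-1}.
\]
The distance $\Delta_z=\dist(Z+z,Z)$ is at least $\max\{|z_1|-3R,\,|z_\perp|_\infty-6N\}$. For $z\notin\Gamma$ it follows that
\[
 \Delta_z\ge T,\qquad v|s\cdot z|\le|z_1|/4\le\Delta_z/2,\qquad|z|\le c\Delta_z^2 .
\]
By \eqref{cone}, the terms $z\notin\Gamma$ of the series \eqref{tilted} for $(J_T,J_T)_s$ have a negligible sum. Hence, by \eqref{JT},
\[
 |J_T|_s^2\le|\Gamma|\,\|J_T\|^2+o(1)\le c .
\]

\medskip
\noindent{\bf V.} \emph{Proof of Property \ref{propcurrent}b.} Let $s=\varsigma e_1$ with $\varsigma=\pm\sigma$, and fix $a\in\cV$. For large $T$, $a$ is a sum of smearings, over a fixed time interval, of operators supported in $Z$. So, as in IV,
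\[
 (a,J_T)_s\simeq\bra\xi,J_T\ket,\qquad\xi=\sum_{z\in\Gamma}a(z,s\cdot z).
\]
We have $\|\xi\|^2\le|\Gamma|\sum_x|C_{a,a}(x,s\cdot x)|\le cTN^{d-1}$. By \eqref{JT},
\[
 |\bra\xi,J_T-J^+\ket|\le c\,(T/N)^{1/2}\longrightarrow0 .
\]

It remains to compute $\bra\xi,J^+\ket$. Write $y=\pm(\tau_\varsigma-1)b^\pm$, where $b^+=b_T$ and $b^-=\tau_\sigma b_T$. With $C=C_{a,b^\pm}$,
\begin{equation}\label{double}
 \pm\bra\xi,J^+\ket=\sum_{z\in\Gamma}\ \sum_{x_1\ge0}w(x)\big[C(z-x,\varsigma(z_1-1))-C(z-x,\varsigma z_1)\big].
\end{equation}
For every $p$ we have, uniformly in large $T$,
\begin{equation}\label{tail}
 |C(x,t)|\le c_p|x|^{-p}\qquad\text{if }|x|\ge L\text{ and }|t|\le\sigma(|x|+1).
\end{equation}
Indeed $L\ge24vT$, so the time separations involved are at most $|x|/(4v)+2T+O(1)\le|x|/(2v)$, and \eqref{cone} applies.

By \eqref{tail}, the terms of \eqref{double} with $|z-x|\ge L$ have a negligible sum. In the others, $x_1\le2L\le N$ and $|z_\perp|_\infty\le3N$. Up to a negligible error we may therefore replace $\theta(x_1)$ by $1$ and sum over all $z_\perp$. The transverse weights sum to $1$. With $\bar C(n,t)=\sum_{x_\perp}C((n,x_\perp),t)$, we obtain
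\begin{align*}
 \pm\bra\xi,J^+\ket&\simeq\sum_{-L\le n\le m\le L}\big[\bar C(n,\varsigma(m-1))-\bar C(n,\varsigma m)\big]\\
 &=\sum_{|n|\le L}\big[\bar C(n,\varsigma(n-1))-\bar C(n,\varsigma L)\big]\\
 &\simeq(\tau_{-\varsigma}a,b^\pm)_s-\bra\tau_{\varsigma L}a,b^\pm\ket_0 .
\end{align*}
The sum over $m$ telescopes. The terms $n<-L$ were dropped in the first line, and the terms $|n|>L$ restored in the last, by \eqref{tail}.

As $T\to\infty$, $b^\pm$ converges in norm to $\PP^sb$ in $\cH^s$, and to $\PP b$ in $\cH_0$. These limits are time invariant, so the last line tends to $D_s(a,b)-D_0(a,b)$. Since $\fV$ is dense in $\cH_0$, the proof is complete.
\end{proof}

\subsection{Euler scaling limit and Euler equations}\label{ssecproofs}

\begin{proof}[Proof of Theorem \ref{thmlimit}]
Lemma \ref{lemcone} gives Property \ref{propcone} with $\vc=\vlr$. Apply Theorems \ref{thmweak} and \ref{thmstrong}.
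\end{proof}

\begin{proof}[Proof of Theorem \ref{thmeuler}]
By Theorem \ref{thmthermal} and Lemma \ref{lemscreen}, cases a and b are contained in case c. Point I, at every frequency, follows from Theorems \ref{thmcurrents} and \ref{thmclose}. Point II is Theorem \ref{thmlocal}. Point III is Theorem \ref{thmweak}.III with $\sM_n(s)=(s\cdot\sA)^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corchain}]
Differentiate $\Lambda(\kappa)=\re^{\ri\kappa\sA}\PP$. The solution is unique because $\sA$ is bounded. If $f(u)=\int\re^{\ri\kappa u}m(\dd\kappa)$, the sum in the last statement equals $\int S_{q,b}(\kappa/t,t)\,m(\dd\kappa)$. Theorem \ref{thmlimit}.II, the bound \eqref{CS} and dominated convergence give its limit.
\end{proof}

\section{Discussion}\label{secdisc}

For finite-range chains at positive temperature, the prediction \eqref{prediction} holds with no hypothesis on the charges. We end with five remarks.

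\medskip
\noindent{\em 1. The linear Euler evolution loses no information.} Let $q$ be a conserved density and $b\in\cV$. Expanding the square and using Theorem \ref{thmeuler} gives
\[
 \lim_{t\to\infty}\|\tau_tq-b\|_{\kappa/t}=\|\re^{-\ri\kappa\cdot\sA}q-b\|_0 .
\]
The right-hand side can be made arbitrarily small with a strictly local $b$. So a wave of $q$, evolved for a macroscopic time, is close in mean square to a wave of a fixed local observable at time zero. In the example of Subsection \ref{ssecexample} this fails.

\medskip
\noindent{\em 2. The hydrodynamic velocities form the spectrum of a bounded operator.} In a chain, the spectral measure of $\sA$ is the ballistic profile of the correlations, by Corollary \ref{corchain}. It is supported in $[-\vlr,\vlr]$. In integrable models it is expected to be given by the effective velocities of the quasi-particles \cite{DS}. We have not proved this identification.

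\medskip
\noindent{\em 3. Projection does not require ergodicity along rays.} In \cite{Doyon,AD}, hydrodynamic projection is derived from almost-everywhere ergodicity. Here it follows from the time invariance of the tilted Drude weights, under Property \ref{propcone} alone.

\medskip
\noindent{\em 4. Closure in higher dimensions is not proved at all temperatures.} For $d\ge2$, one would like Theorem \ref{thmeuler} for every rapidly clustering invariant KMS state. In that generality we have shown that the limit exists and that the flux Jacobian is bounded and self-adjoint. The equations close if the state is screening, or if densities with currents are dense in $\cQ_0$. The all-temperature bounds on conditional mutual information that we know of \cite{CR,Yang} have prefactors exponential in the size of a region or of its boundary, and do not yield screening.

\medskip
\noindent{\em 5. The space of charges is not identified.} The proofs give no information on the dimension of $\cQ_0$ in a given model. They also give no rate of convergence, since they rest on the mean ergodic theorem.

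\end{document}
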